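\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\ri}{\bar{\mathcal{I}}_{\mu}(\sX)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[A Short Proof of Genus Zero Reconstruction for Stacks]
{A Short Proof of the Reconstruction Theorem for Genus Zero Gromov-Witten Invariants of Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rose showed that the 3-point invariants of a Deligne-Mumford stack determine all of its genus zero Gromov-Witten invariants, provided the small quantum product converges and one of its specializations is generated by untwisted divisors. We give a short proof by linear algebra. The $n$-point invariants satisfy a finite linear system. This system has full rank at the given specialization, because the radical of any solution of the homogeneous system is a subalgebra containing the divisors. Cramer's rule then gives the invariants.
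\end{abstract}

\maketitle

\section*{Introduction}

This article gives a short proof of Rose's extension to stacks of the following form of the \emph{First Reconstruction Theorem} of Kontsevich and Manin \cite[Theorem 3.1]{KM}.

\begin{thm} \label{KM}
If the cohomology ring of a smooth projective variety is generated in degree two, then its 3-point genus zero Gromov-Witten invariants determine all of its genus zero invariants.
\end{thm}

For a stack $\sX$ the divisor axiom is available only for the untwisted classes $H^2(\sX)$, and their products in orbifold cohomology never leave the untwisted sector. Their quantum products may do so. Rose therefore imposes the generation hypothesis on an arbitrary specialization $QH^*_{\lambda}(\sX)$ of the small quantum ring.

\begin{thm}[{\cite[Theorem 3.1]{R}}] \label{intro}
Let $\sX$ be a smooth proper Deligne-Mumford stack that has a projective coarse moduli space and satisfies the convergence criterion of Definition \ref{conv}. If $H^2(\sX)$ generates $QH^*_{\lambda}(\sX)$ for at least one $\lambda$, then every genus zero invariant of $\sX$ is uniquely reconstructed from the 3-point invariants.
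\end{thm}

Two methods have been used for results of this kind. Rose adapts that of \cite{KM}. He shows that generation is an open condition, extends scalars to the generic point, and expands one insertion in quantum monomials in the divisors. He then runs a double induction, on the number of points and on the length of the monomial, resumming over curve classes at each step. The other method is that of Hertling and Manin \cite[Lemma 2.9]{HM}; see also Iritani \cite{I}. There the invariants are assembled into a flat connection, which is unfolded order by order using the commutant of a family of matrices with a cyclic vector. That method also proves existence statements, which we do not address. Hinault, Li, Yu, Zhang and Zhang \cite{HLYZZ} showed that its uniqueness half needs generation only over a fraction field.

We keep the induction on the number $n$ of points and the four-term form (\ref{wdvv}) of the Witten-Dijkgraaf-Verlinde-Verlinde (WDVV) equation. Both go back to \cite{KM}. The four terms also appear in Kresch \cite{K} and in the reconstruction lemma of Fan, Jarvis and Ruan \cite[Section 6.2]{FJR}, where they are used to move factors from one insertion to another. The simplification is to use them only to compute a rank. In three of the four terms one of two chosen classes $u, v$ is an insertion, and in the remaining term $u * v$ is. So the classes that annihilate a solution of the homogeneous equations form a subalgebra, and the hypothesis applies as it stands, at $\lambda$ itself. One nonzero determinant then takes us from $\lambda$ to the whole family and also gives the formula for the invariants. This removes the openness argument, the monomials and the inner induction, and it requires no potential or connection.

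Sections 1 and 2 state the axioms, which are the only results quoted in the proof, and fix notation. The whole proof is in Section 3. Section 4 writes out some of the linear equations for $\bP(1,b)$.


\section{Gromov-Witten Theory of Deligne-Mumford Stacks}

We work over the complex numbers, and cohomology has rational coefficients. Let $\sX$ be a smooth proper Deligne-Mumford stack with projective coarse moduli space $X$. We follow the conventions of Abramovich, Graber and Vistoli \cite{AGV}, as does \cite{R}.

\subsection{Gromov-Witten invariants}

Let $\ri$ be the rigidified cyclotomic inertia stack, and put $H = H^*(\ri)$. The untwisted sector $\sX \subseteq \ri$ provides a class $1 \in H$ and the subspace $H^2(\sX) \subseteq H$ of \emph{untwisted divisor classes}. We assume that $H$ has no odd part. The hypothesis of Theorem \ref{intro} forces this, since quantum products of even classes are even.

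Let $\iota$ be the involution of $\ri$ that inverts the band, and let $r$ be the locally constant function giving the order of the band. Then
$$(u,v) = \int_{\ri} r^{-1}\, u \cup \iota^* v$$
is a perfect symmetric pairing on $H$. Fix dual bases $\{e_i\}$ and $\{e^i\}$ for it.

Let $N^+(X)$ be the monoid of effective curve classes in the lattice $N_1(X)$ of numerical classes. For $\beta \in N^+(X)$, the stack $\sK_{0,n}(\sX,\beta)$ of genus zero twisted stable maps has a virtual class and evaluation maps $\ev_i$ to $\ri$. The \emph{$n$-point invariants} are
$$\langle \gamma_1, \dots, \gamma_n \rangle_{\beta} = \int_{[\sK_{0,n}(\sX,\beta)]^{vir}} \ev_1^*\gamma_1 \cup \dots \cup \ev_n^*\gamma_n, \qquad \gamma_i \in H.$$
They are symmetric and multilinear. By stability they vanish if $\beta = 0$ and $n < 3$.

\subsection{Properties}

Given classes $(\delta_i)_{i \in I}$ and a subset $A \subseteq I$, write $\delta_A$ for the list $(\delta_i)_{i \in A}$.

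\begin{thm}[{\cite[Sections 6--8]{AGV}}] \label{axioms}
The invariants have the following properties.
\begin{enumerate}
\item (Degree) For classes homogeneous in the age-shifted grading, the invariant $\langle \gamma_1, \dots, \gamma_n \rangle_{\beta}$ vanishes unless their degrees add up to
$$2\Big(\int_{\beta} c_1(T_{\sX}) + \dim \sX + n - 3\Big).$$

\item (Fundamental class) We have $\langle 1, u, v \rangle_0 = (u,v)$. Every other invariant with an insertion of $1$ vanishes.

\item (Divisor) If $D \in H^2(\sX)$, and if $n \geq 4$ or $\beta \neq 0$, then
$$\langle D, \gamma_2, \dots, \gamma_n \rangle_{\beta} = \Big(\int_{\beta} D\Big) \langle \gamma_2, \dots, \gamma_n \rangle_{\beta}.$$

\item (WDVV) For $u,v,w,z \in H$ and any finite family $(\delta_i)_{i \in I}$ in $H$, the sum
$$\sum_{\beta_1 + \beta_2 = \beta}\ \sum_{A \sqcup B = I}\ \sum_j\ \langle u, v, \delta_A, e_j \rangle_{\beta_1} \langle e^j, w, z, \delta_B \rangle_{\beta_2}$$
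is unchanged when $v$ and $w$ are exchanged.
\end{enumerate}
\end{thm}

In \cite{AGV} the WDVV equation is an identity of classes. Pairing it with $z$ and using the projection formula gives (4).


\section{Quantum Cohomology}

\begin{defn}[\cite{R}] \label{conv}
The \emph{convergence criterion} requires the set of $\beta \in N^+(X)$ with $\int_{\beta} c_1(T_{\sX}) < C$ to be finite for every $C \in \bQ$.
\end{defn}

Assume the criterion holds. Let $\Lambda = \bQ[N^+(X)]$ be the monoid algebra, with basis $\{q^{\beta}\}$. It is a subring of the Laurent polynomial ring $\bQ[N_1(X)]$, so it is a domain. The \emph{$n$-point function} is
$$\langle \gamma_1, \dots, \gamma_n \rangle = \sum_{\beta} \langle \gamma_1, \dots, \gamma_n \rangle_{\beta}\, q^{\beta} \in \Lambda,$$
a finite sum by the degree axiom. We extend it $\Lambda$-multilinearly to $H \otimes \Lambda$. In this notation the WDVV equation says that
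\begin{equation} \label{sum}
\sum_{A \sqcup B = I}\ \sum_j\ \langle u, v, \delta_A, e_j \rangle \langle e^j, w, z, \delta_B \rangle
\quad \text{is symmetric in $v$ and $w$.}
\end{equation}

\begin{defn}
The \emph{small quantum ring} $QH^*(\sX)$ is $H \otimes \Lambda$ with the product
$$u * v = \sum_j \langle u, v, e_j \rangle\, e^j = \sum_j \langle u, v, e^j \rangle\, e_j.$$
For a point $\lambda \in \Spec \Lambda$, not necessarily closed, with residue field $\bQ(\lambda)$, put
$$QH^*_{\lambda}(\sX) = QH^*(\sX) \otimes_{\Lambda} \bQ(\lambda).$$
\end{defn}

The product is commutative and has unit $1$. It is associative by (\ref{sum}) with $I = \emptyset$.


\section{Reconstruction}

We now prove Theorem \ref{intro}, in the following precise form.

\begin{thm} \label{main}
Let $\sX$ satisfy the convergence criterion. Suppose that for some $\lambda \in \Spec \Lambda$ the $\bQ(\lambda)$-algebra $QH^*_{\lambda}(\sX)$ is generated by $H^2(\sX)$. Then the properties in Theorem \ref{axioms} determine all genus zero invariants of $\sX$ from the 3-point invariants, uniquely and by an explicit recursion.
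\end{thm}

\begin{proof}
An invariant with fewer than three points is zero if $\beta = 0$. If $\beta \neq 0$, it is obtained from a 3-point invariant by the divisor axiom for an ample class. So let $n \geq 4$, suppose that the invariants with fewer than $n$ points are known, and let $F$ be the $n$-point function.

Take $\delta = (\delta_1, \dots, \delta_{n-3})$ in (\ref{sum}). The term with $A = \emptyset$ is $F(u*v,w,z,\delta)$, and the term with $B = \emptyset$ is $F(u,v,w*z,\delta)$. In all other terms both factors have fewer than $n$ points. The fundamental class, divisor and WDVV axioms thus give
\begin{gather}
F(1, \gamma_2, \dots, \gamma_n) = 0, \qquad F(D, \gamma_2, \dots, \gamma_n) = \text{known}, \label{div} \\
\begin{split}
&F(u*v,w,z,\delta) + F(u,v,w*z,\delta) \\
&\qquad - F(u*w,v,z,\delta) - F(u,w,v*z,\delta) = \text{known}.
\end{split} \label{wdvv}
\end{gather}
Let $D$ run through a basis of $H^2(\sX)$ and the other classes through $\{e_i\}$, and expand the products in the $e_i$. We obtain a finite linear system $Mf = g$ over $\Lambda$. Here $f$ is the column of values $F(e_{i_1}, \dots, e_{i_n})$ with $i_1 \leq \dots \leq i_n$, the matrix $M$ depends only on the 3-point invariants, and $g$ is known.

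We claim that the specialized matrix $M(\lambda)$ has zero kernel. By multilinearity, a vector in the kernel is a symmetric $n$-linear form $G$ on $QH^*_{\lambda}(\sX)$ that satisfies (\ref{div}) and (\ref{wdvv}) with all right sides zero. Consider its radical, the subspace
$$K = \{\, u \in QH^*_{\lambda}(\sX) : G(u, -, \dots, -) = 0 \,\}.$$
By (\ref{div}) it contains $1$ and $H^2(\sX)$. If $u, v \in K$, then the last three terms on the left of (\ref{wdvv}) vanish, because each has $u$ or $v$ as an argument. So the first term vanishes for all $w, z, \delta$, which says that $u * v \in K$. Hence $K$ is a subalgebra containing $H^2(\sX)$. By hypothesis it is the whole algebra, and $G = 0$.

We may therefore select rows that form a square system $M'f = g'$ with $\det M'(\lambda) \neq 0$. Then $\det M'$ is a nonzero element of the domain $\Lambda$, and Cramer's rule gives
\begin{equation} \label{cramer}
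f = \frac{\adj(M')\, g'}{\det M'}.
\end{equation}
The $n$-point invariants of degree $\beta$ of the basis classes are the coefficients of $q^{\beta}$ in $f$.
\end{proof}

The next two remarks are not needed for the theorem.

\begin{rem}
The proof uses only that $\Lambda$ is a domain in which the $n$-point functions take their values. If the convergence criterion fails, let $\Lambda$ be instead the ring of all formal sums $\sum_{\beta \in N^+(X)} c_{\beta} q^{\beta}$. Only finitely many effective classes have ample degree below a given bound, so this is a ring, and comparing terms of lowest ample degree shows that it is a domain. Theorem \ref{main} then holds with the same proof for any point of its spectrum. When $\sX$ is a variety, the point $\lambda = (q^{\beta} : \beta \neq 0)$ gives Theorem \ref{KM}.
\end{rem}

\begin{rem} \label{sharp}
For each $n \geq 4$, generation at $\lambda$ is equivalent to $\ker M(\lambda) = 0$. To see the converse direction, extend scalars to an algebraic closure of $\bQ(\lambda)$, and suppose that the divisors generate a proper subalgebra $S$ of the quantum ring $Q$. The map of finite schemes $\Spec Q \to \Spec S$ is not a closed immersion, so it identifies two points or kills a nonzero tangent vector. This gives a linear form $\chi \neq 0$ on $Q$ that vanishes on $S$. It is either a difference $\phi - \psi$ of two characters, or a derivation at a character $\phi$, in which case we put $\psi = \phi$. With $m = (\phi + \psi)/2$, in both cases
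$$\chi(u*v) = m(u)\chi(v) + \chi(u)m(v).$$
For $G = \chi^{\otimes n}$ it follows that $G(u*v,w,z,\delta) + G(u,v,w*z,\delta)$ is symmetric in $u,v,w,z$. So $G$ is a nonzero vector in the kernel.
\end{rem}


\section{Example: $\bP(1,b)$}

For $\sX = \bP(1,b)$ we have $\Lambda = \bQ[q]$, and by \cite[Section 9]{AGV}
$$QH^*(\sX) = \bQ[q][\alpha]\,/\,(b\alpha^{b+1} - q).$$
The powers $1, \alpha, \dots, \alpha^b$ are a basis of $H$. The untwisted divisor $D = \alpha^b$ has degree $1/b$, and $(1,\alpha^k) = 0$ for $k < b$. Since
$$D * \alpha^k = \tfrac{q}{b}\, \alpha^{k-1} \qquad (1 \leq k \leq b),$$
the class $D$ generates $QH^*_{\lambda}(\sX)$ whenever $q(\lambda) \neq 0$, and Theorem \ref{main} applies. For $b \geq 2$ generation fails at $q = 0$. By Remark \ref{sharp} every choice of $\det M'$ is then divisible by $q$, so (\ref{cramer}) involves division by a non-unit.

We write out some rows of the system for $n = 4$; Rose uses the same equations in \cite[Section 4]{R}. Put $N(i,j,k,l) = \langle \alpha^i, \alpha^j, \alpha^k, \alpha^l \rangle$, and let $[P]$ be $1$ if $P$ holds and $0$ otherwise. In (\ref{wdvv}), whose right side is zero for $n = 4$, take
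$$u = \alpha^i, \quad v = \alpha^{j+1}, \quad w = \alpha^{k+1}, \quad z = D, \quad \delta = \alpha^l,$$
where $0 \leq i,l \leq b$, $0 \leq j,k < b$ and $i + j + k + l + 1 = 2b$. A 3-point function of basis classes equals $1/b$ if the exponents add up to $b$, and $q/b^2$ if they add up to $2b+1$. So the divisor axiom gives
$$F(u*v,w,D,\delta) = \frac{q}{b^3}\,[\,i+j<b\,], \qquad F(u*w,v,D,\delta) = \frac{q}{b^3}\,[\,i+k<b\,].$$
After division by $q/b$, the row reads
$$N(i,j+1,k,l) - N(i,j,k+1,l) = \frac{[\,i+k<b\,] - [\,i+j<b\,]}{b^2}.$$

Now let $0 \leq k_1 \leq k_2 \leq k_3 \leq k_4 \leq b$ have sum $2b$, so that $k_1 + k_2 \leq b \leq k_2 + k_4$. Add these rows over $0 \leq j < k_1$, with $i = k_4$, $l = k_3$ and $k = k_1 + k_2 - 1 - j$. The first bracket is always zero. The left side telescopes, and $N(k_4, 0, k_1+k_2, k_3) = 0$ by the fundamental class axiom. Hence
$$\langle \alpha^{k_1}, \alpha^{k_2}, \alpha^{k_3}, \alpha^{k_4} \rangle_0 = -\frac{\min(k_1,\, b - k_4)}{b^2}.$$
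For example, this gives $-1/4$ for the exponents $(1,1,1,1)$ on $\bP(1,2)$ and $-2/25$ for $(2,2,3,3)$ on $\bP(1,5)$, in agreement with the tables in \cite{R}.


\end{document}
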